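\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\initial}{in}
\newcommand{\la}{\lambda}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}

\title[Two Gr\"obner cones of the flag variety]{Two Gr\"obner cones of the flag variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

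\begin{document}

\begin{abstract}
Semistandard and PBW-semistandard Young tableaux each define a monomial initial ideal of the Pl\"ucker ideal. Makhlin found the facets of the two corresponding maximal cones in the Gr\"obner fan. We give a short proof of his results which treats both cones at once. It rests on two elementary lemmas: the first restricts the possible facets by means of a single S-polynomial, the second shows that the remaining inequalities are irredundant. No straightening algorithm is used. The Hodge algebra structure given by PBW-semistandard tableaux, which is the hardest ingredient of the original proof, comes out as a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The weight vectors $w$ for which an ideal $J$ has a prescribed initial ideal $\initial_wJ=J'$ form a polyhedral cone $C(J,J')$, and these cones make up the Gr\"obner fan of $J$ (\cite{MR}). When $J'$ is monomial, a Gr\"obner basis supplies inequalities for the cone, one for each non-initial monomial. Most of them are usually redundant, and the problem is to single out the facets.

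We consider this problem for the Pl\"ucker ideal $I$ of the variety of complete flags in $\bC^n$. The Pl\"ucker variables can be arranged into a distributive lattice in two well-known ways. In the lattice $\mM$ the chains are given by semistandard Young tableaux, in the lattice $\mN$ by the PBW-semistandard tableaux of Feigin (\cite{Fe}). For a lattice $\mL$ let $I^m(\mL)$ be the ideal generated by the products $X_aX_b$ with $a,b\in\mL$ incomparable. Both $I^m(\mM)$ and $I^m(\mN)$ are initial ideals of $I$, and the facets of the two cones were determined by Makhlin in~\cite{M}. The purpose of this paper is to give a simpler proof of his theorems.

Two incomparable elements $a,b$ of a finite distributive lattice form a \emph{diamond pair} if both cover $a\land b$. The first theorem concerns the Hibi ideal $I^h(\mL)$, which is generated by the binomials $X_aX_b-X_{a\land b}X_{a\lor b}$ (\cite{H}). We call a description of a cone by inequalities \emph{minimal} if every inequality provides its own facet.

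\begin{customthm}{A}\label{thma}
For any finite distributive lattice $\mL$ the inequalities $w_a+w_b<w_{a\land b}+w_{a\lor b}$, with $\{a,b\}$ a diamond pair, form a minimal description of $C(I^h(\mL),I^m(\mL))$.
\end{customthm}

A diamond pair is \emph{special} if there is an interval $[p,q]$ which consists of exactly six elements
\[p\ <\ a\land b\ <\ a,\,b\ <\ a\lor b\ <\ q.\]
In $\mM$ and $\mN$ such $p$ and $q$ are unique, and this definition is equivalent to the one in~\cite{M} (see Remark~\ref{compare}). The two main theorems are as follows.

\begin{customthm}{B}\label{thmb}
The cone $C(I,I^m(\mM))$ is nonempty and has the minimal description
\begin{enumerate}[label=(\roman*)]
\item $w_a+w_b<w_{a\land b}+w_{a\lor b}$ for all diamond pairs $\{a,b\}\subset\mM$,
\item $w_a+w_b<w_p+w_q$ for all special diamond pairs.
\end{enumerate}
\end{customthm}

In the PBW case the role of the Hibi ideal passes to the toric ideal $I^{fflv}$ of the Feigin--Fourier--Littelmann--Vinberg degeneration (\cite{FFFM}).

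\begin{customthm}{C}\label{thmc}
The cone $C(I,I^m(\mN))$ is nonempty and has the minimal description
\begin{enumerate}[label=(\roman*)]
\item $w_a+w_b<w_{a\land b}+w_{a\lor b}$ for all non-special diamond pairs $\{a,b\}\subset\mN$,
\item $w_a+w_b<w_p+w_{a\lor b}$ for all special diamond pairs,
\item $w_a+w_b<w_{a\land b}+w_q$ for all special diamond pairs.
\end{enumerate}
Inequalities (i) and (ii) form a minimal description of $C(I^{fflv},I^m(\mN))$.
\end{customthm}

The proof in~\cite{M} first describes the cones of the toric ideals, for which purpose it develops interpolating polytopes and generalized Hibi ideals. To discard redundant inequalities it needs to know in advance that every monomial $X_gX_h$ in the straightening relation for $X_aX_b$ satisfies $g<a,b<h$. For $\mN$ this Hodge algebra property is proved by a long analysis of a straightening algorithm. Finally, irredundancy is checked case by case on explicit weight vectors, separately for each cone. Later work identifies the toric cones with cones in secondary fans (\cite{FM}), but we know of no other proof of Theorems~\ref{thmb} and~\ref{thmc}.

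We dispense with all three steps. If a monomial $X_gX_h$ provides a facet, then every maximal chain through $g$ and $h$ has to pass through $a\land b$ and $a\lor b$, and $\{a,b\}$ has to be a diamond pair (Lemma~\ref{chains}). This requires no prior information on $g$ and $h$, and it leaves only the inequalities listed above. Next, an inequality supported on an interval can only be a positive combination of listed inequalities supported on the same interval (Lemma~\ref{intervals}). This gives irredundancy and, at the same time, the Hodge algebra property (Corollary~\ref{asl}). The only facts about $I$ that we quote are the classical standard monomial basis and the three-term Pl\"ucker relations.

Several ingredients are borrowed. The idea of testing a facet on a cubic monomial $X_cX_gX_h$ comes from~\cite[Sections 2 and 3]{M}. The resulting condition is of the kind that governs first order deformations of Stanley--Reisner rings (\cite{AC}), and such deformations are studied together with Gr\"obner cones of cluster algebras in~\cite{INT}. The model of $\mM$ and $\mN$ by order ideals and the relations for diamond pairs are found in~\cite[Sections 3, 6 and 8]{M}, while Proposition~\ref{admissible} is the usual sagbi argument (cf.~\cite{MS,FFFM,FMP,M2}). We prove all of these statements from scratch. Our contribution is the use of the cubic test to locate the unknown elements $g$ and $h$, together with Lemma~\ref{intervals}.

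\section{Gr\"obner cones and distributive lattices}\label{general}

In this section we prove the two general lemmas and deduce Theorem~\ref{thma}. Let $\mL$ be a finite distributive lattice with rank function $|a|$, let $R=\bC[X_a,\,a\in\mL]$ and $I^m=I^m(\mL)$. A monomial is \emph{standard} if it does not lie in $I^m$, i.e.\ if its variables are indexed by pairwise comparable elements.

A vector $w\in\bR^\mL$ assigns the weight $w_a$ to $X_a$. We write $\initial_wf$ for the part of a polynomial $f$ of \emph{least} weight and $\initial_wJ$ for the span of all $\initial_wf$ with $f\in J$. Recall that a homogeneous ideal $J$ has the same Hilbert function as $\initial_wJ$.

We call a homogeneous ideal $J\subset R$ \emph{admissible} if it has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item The standard monomials are linearly independent modulo $J$.
\item For every incomparable pair $\{a,b\}$ the ideal $J$ contains a \emph{straightening relation}
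\[s(a,b)=X_aX_b-\sum\kappa_{g,h}X_gX_h,\qquad \kappa_{g,h}\neq0,\]
in which all summands satisfy $g\le h$ and $g,h\notin\{a,b\}$.
\item For some $w$ we have $\initial_ws(a,b)=X_aX_b$ for all incomparable pairs.
\end{enumerate}
The relation $s(a,b)$ is unique by (A1). For each summand $X_gX_h$ we call the quadruple $T=(a,b;g,h)$ a \emph{term} of $J$, the order of $a$ and $b$ being irrelevant, and we set
\[\ell_T(w)=w_g+w_h-w_a-w_b.\]
Since $g,h\notin\{a,b\}$, the form $\ell_T$ determines $T$, even if it is only known up to a positive factor. Fix an admissible $J$ and denote $C=C(J,I^m)$.

\begin{proposition}\label{allterms}
The cone $C$ is nonempty and is given by the inequalities $\ell_T(w)>0$, where $T$ ranges over all terms.
\end{proposition}
\begin{proof}
If $w\in C$, then $\initial_ws(a,b)$ lies in $I^m$ and so equals $X_aX_b$. This gives the inequalities. Conversely, the inequalities imply $I^m\subset\initial_wJ$. By (A1) we have $\dim J_d\le\dim I^m_d$ in every degree $d$, so the inclusion is an equality. Nonemptiness is (A3).
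\end{proof}

Call a term $T$ \emph{essential} if the equation $\ell_T=0$ cuts out a facet of $\overline C$. As $C$ is open and nonempty, the essential terms give the minimal description of $C$.

\begin{lemma}\label{chains}
Let $T=(a,b;g,h)$ be essential. Then $\{a,b\}$ is a diamond pair, and every maximal chain through $g$ and $h$ contains $a\land b$, $a\lor b$ and one of $a,b$.
\end{lemma}
\begin{proof}
We claim that an element $c\notin\{a,b\}$ which is comparable to $g$ and $h$ is also comparable to $a$ and $b$. Suppose that $c$ is incomparable to, say, $a$, and consider
\[f=X_b\,s(a,c)-X_c\,s(a,b)\in J.\]
Let $u$ be a point in the relative interior of the facet. Then $\ell_T(u)=0$ and $\ell_{T'}(u)>0$ for all other terms $T'$. The two copies of $X_aX_bX_c$ in $f$ cancel, so $\initial_uf=\kappa_{g,h}X_cX_gX_h$. The initial part stays the same when $u$ is replaced by a nearby point of $C$. Hence the standard monomial $X_cX_gX_h$ lies in $I^m$, which is absurd.

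Now let $K$ be a maximal chain through $g$ and $h$. It misses one of $a,b$, say $b$. By maximality $b$ is incomparable to some element of $K$, and by the claim this element can only be $a$. Let $a^-<a<a^+$ be the neighbors of $a$ in $K$. They are comparable to $b$, while $a$ is not, so $a^-<b<a^+$. Thus $a^-=a\land b$, $a^+=a\lor b$ and $|b|=|a|$.
\end{proof}

Call a term $(a,b;g,h)$ \emph{tight} if $g<a,b<h$ and $\{a,b\}$ is the only incomparable pair in the interval $[g,h]$.

\begin{lemma}\label{intervals}
Suppose that all essential terms are tight. Then
\begin{enumerate}[label=(\alph*)]
\item every term $(a,b;g,h)$ satisfies $g<a,b<h$,
\item all tight terms are essential.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=(a,b;g,h)$ be any term. Since $\ell_T\ge0$ on $\overline C$, Farkas' lemma provides essential terms $T_i=(a_i,b_i;g_i,h_i)$ such that
\[\ell_T=\sum_i\theta_i\ell_{T_i},\qquad\theta_i>0.\]
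A maximal element $c$ of the set $\{h_i\}$ is different from all $a_j$ and $b_j$, because $a_j,b_j<h_j$. So $w_c$ has a positive coefficient in the sum, which means that $c\in\{g,h\}$. Consequently, $h_i\le h$ for all $i$. Dually, $g_i\ge g$ for all $i$. Thus
\[g\le g_i<a_i,b_i<h_i\le h.\]
The coefficients of $w_a$ and $w_b$ are negative, so $a$ and $b$ occur among the $a_i,b_i$. This proves (a).

If $T$ is tight, then $\{a_i,b_i\}=\{a,b\}$ for all $i$. Hence all $w_{g_i}$ and $w_{h_i}$ have positive coefficients in the sum, and $g_i,h_i\in\{g,h\}$. So $T_i=T$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
By Birkhoff's theorem we may assume that $\mL$ is a lattice of sets. The map $X_a\mapsto t\prod_{x\in a}z_x$ vanishes on $I^h(\mL)$ and takes standard monomials to distinct monomials, which gives (A1). The generators of $I^h(\mL)$ give (A2). For (A3) take $w_a=3^{|a|}$ and note that
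\begin{equation}\label{three}
3^{|a|}+3^{|b|}<3^{|a\lor b|}\quad\text{for incomparable }a,b.
\end{equation}
The terms are $(a,b;a\land b,a\lor b)$. By Lemma~\ref{chains} only those given by diamond pairs can be essential. These are tight, so they are essential by Lemma~\ref{intervals}.
\end{proof}

\section{Tableaux and order ideals}

In this section we realize $\mM$ and $\mN$ as one lattice with two labelings and describe its special diamond pairs. We begin with the definitions.

Fix $n\ge2$. A \emph{column} is a tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ of distinct elements of $[1,n]$ with $1\le k\le n-1$. From now on $R$ is the polynomial ring in the Pl\"ucker variables $X_\alpha$, which are antisymmetric in the entries of $\alpha$. The ideal $I$ is the kernel of the map
\[\pi:R\to\bC[z_{i,j}],\qquad X_\alpha\mapsto\det(z_{i,\alpha_j})_{i,j=1}^k.\]
It is homogeneous with respect to total degree and also with respect to \emph{content}, the multiset of all subscripts in a monomial. We use two classical facts, see~\cite[Chapters 8 and 9]{Fu} or~\cite[Chapter 14]{MS}.
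\begin{enumerate}[label=(P\arabic*)]
\item The products $\prod X_\alpha$ over the columns of semistandard Young tableaux form a basis in $R/I$.
\item Write $[e,f]$ for the variable with $e,f$ in two given adjacent positions and with all other subscripts fixed. Then
\[[e_1,e_2][e_3,e_4]-[e_1,e_3][e_2,e_4]+[e_2,e_3][e_1,e_4]\in I.\]
If the two positions are the last ones, this also holds with $e_4$ erased.
\end{enumerate}

Let $\alpha$ and $\beta$ have heights $k$ and $l$. The poset $\mM$ consists of the increasing columns, with $\alpha\le\beta$ if $k\ge l$ and $\alpha_i\le\beta_i$ for all $i\le l$. We say that $\alpha$ is a \emph{PBW column} if $\alpha_i\le k$ implies $\alpha_i=i$ and the entries greater than $k$ appear in decreasing order. Every column has exactly one such rearrangement. The poset $\mN$ consists of the PBW columns, with $\alpha\ge\beta$ if $k\ge l$ and $\beta_i\le\max(\alpha_i,\dots,\alpha_k)$ for all $i\le l$. The two conditions say that $(\alpha,\beta)$ is, respectively, a semistandard and a PBW-semistandard tableau. Finally, $I^{fflv}$ is the kernel of the map
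\begin{equation}\label{fflv}
X_\alpha\mapsto z_k\prod_{i:\,\alpha_i>k}z_{i,\alpha_i},\qquad\alpha\in\mN.
\end{equation}

Let $P=\{(i,j):1\le i\le j\le n\}$ with the componentwise order. We call its elements \emph{boxes}. The box $(i,j)$ lies in row $i$ and is covered by those of $(i+1,j)$ and $(i,j+1)$ that lie in $P$. Let $\mJ$ be the set of order ideals (lower sets) in $P$ other than $\varnothing$ and $P$. As $P$ has a least and a greatest box, $\mJ$ is a distributive lattice under $\cap$ and $\cup$. It is self-dual, since $(i,j)\mapsto(n+1-j,n+1-i)$ reverses the order on $P$.

An element $a\in\mJ$ is determined by its number $k\in[1,n-1]$ of nonempty rows and by the last boxes $(i,\la_i)$ of these rows, subject to
\[n\ge\la_1\ge\dots\ge\la_k\ge k.\]
We set $\la_{k+1}=k$ and define two columns $\mu(a)$ and $\nu(a)$ of height $k$ by
\[\mu_i=n+i-\la_i,\qquad\qquad
\nu_i=\begin{cases}\la_i&\text{if }\la_i>\la_{i+1},\\ i&\text{otherwise.}\end{cases}\]
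In other words, $\nu_i=j$ if $(i,j)$ is a maximal box of $a$, and $\nu_i=i$ if there is no maximal box in row $i$. Downward induction on $i$ shows that
\begin{equation}\label{recover}
\la_i=\max(\nu_i,\dots,\nu_k).
\end{equation}
In particular,
\begin{equation}\label{generate}
\text{$a$ is generated by the boxes $(i,n+i-\mu_i)$, and also by the boxes $(i,\nu_i)$.}
\end{equation}

\begin{proposition}\label{model}
The map $\mu$ is an anti-isomorphism $\mJ\to\mM$, and $\nu$ is an isomorphism $\mJ\to\mN$.
\end{proposition}
\begin{proof}
For $\mu$ this is immediate. The column $\nu(a)$ is a PBW column, because the $\la_i$ with $\la_i>\la_{i+1}$ exceed $k$ and strictly decrease. The map $\nu$ is injective by~\eqref{recover}, hence bijective since $|\mJ|=|\mM|=|\mN|$. By~\eqref{recover} the relation $\nu(a)\ge\nu(b)$ says that all boxes $(i,\nu_i(b))$ lie in $a$. By~\eqref{generate} this means that $a\supset b$.
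\end{proof}

\begin{proposition}\label{squares}
Let $\{a,b\}\subset\mJ$ be a diamond pair, so that $a$ and $b$ are obtained from $a\land b$ by adding incomparable boxes $x$ and $y$ respectively.
\begin{enumerate}[label=(\alph*)]
\item Let $d\in\mJ$ be obtained from $a\land b$ by removing a box $z$. Unless both $x$ and $y$ cover $z$, there is a $c\neq a\land b$ with $d<c<a$ or $d<c<b$.
\item The pair is special if and only if $x$ and $y$ cover a common box $(r,t)$, i.e.\ $\{x,y\}=\{(r+1,t),(r,t+1)\}$. In this case the six-element interval $[p,q]$ is unique and
\[p=(a\land b)\setminus\{(r,t)\},\qquad q=(a\lor b)\cup\{(r+1,t+1)\}.\]
\end{enumerate}
\end{proposition}
\begin{proof}
If $x$ does not cover $z$, then $z\not<x$, since $z$ is maximal in $a\land b$. So $c=d\cup\{x\}$ is an order ideal. The same applies to $y$, which proves (a).

If the pair is special, then (a) with $d=p$ shows that $x$ and $y$ both cover the box removed from $a\land b$. So $p$ is unique, and by self-duality so is $q$. Conversely, let $\{x,y\}=\{(r+1,t),(r,t+1)\}$. Then $1\le r<t<n$, and $x,y$ are the only boxes covering $(r,t)$ and the only boxes covered by $(r+1,t+1)$. Hence the displayed $p$ and $q$ lie in $\mJ$. The interval $[p,q]$ is formed by the six order ideals of the $2\times2$ square $q\setminus p$.
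\end{proof}

\section{The two maximal cones}

In this section we prove Theorems~\ref{thmb} and~\ref{thmc}. Let $\gamma$ be either $\mu$ or $\nu$, and for $a\in\mJ$ write $X_a=X_{\gamma(a)}$. We apply Section~\ref{general} with $\mL=\mJ$, so that $I^m$ is $I^m(\mM)$ for $\gamma=\mu$ and $I^m(\mN)$ for $\gamma=\nu$. It is harmless that $\mu$ reverses the order, because the statement of Theorem~\ref{thmb} is self-dual.

Let $m_a=\prod_iz_{i,\gamma_i(a)}$ be the diagonal monomial of the determinant $\pi(X_a)$. For $\gamma=\nu$ the injective substitution $z_k\mapsto z_{1,1}\cdots z_{k,k}$, $z_{i,j}\mapsto z_{i,j}/z_{i,i}$ turns~\eqref{fflv} into $m_a$. Thus $I^{fflv}$ is the kernel of $X_a\mapsto m_a$.

\begin{proposition}\label{admissible}
The ideal $I$ is admissible. For incomparable $a,b$ exactly one of its terms has the form $(a,b;g,a\lor b)$. We denote this $g$ by $a\odot b$; it is characterized by $m_am_b=m_{a\odot b}m_{a\lor b}$. For $\gamma=\nu$ the ideal $I^{fflv}$ is also admissible, and its terms are the $(a,b;a\odot b,a\lor b)$.
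\end{proposition}
\begin{proof}
List the variables $z_{i,j}$ row by row, starting with $i=1$. For $\gamma=\mu$ list row $i$ by increasing $j$. For $\gamma=\nu$ list $z_{i,i}$ first and then the rest of the row by decreasing $j$. The lexicographically leading monomial of a determinant is found by taking the earliest available variable in each row in turn. Hence $\pi(X_a)$ has leading monomial $m_a$. For $\nu$ this holds because $\nu_i\neq i$ implies that $i$ is not an entry of $\nu(a)$ and that $\nu_i=\max(\nu_i,\dots,\nu_k)$.

By~\eqref{generate}, a product $m_{a_1}\cdots m_{a_d}$ determines $a_1\lor\dots\lor a_d$. If $a_1\ge\dots\ge a_d$, it therefore determines $a_1$ and, by induction, all the $a_i$. So the $\pi$-images of standard monomials have distinct leading monomials, which gives (A1). The number of standard monomials of a given degree does not depend on $\gamma$, so by (P1) they form a basis in $R/I$ in both cases. This provides the relations $s(a,b)$. They are homogeneous with respect to content, hence in a term $(a,b;g,h)$ each of $g,h$ determines the other. In particular, if one of $g,h$ were in $\{a,b\}$, we would have $\{g,h\}=\{a,b\}$, contrary to $g\le h$. This gives (A2).

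The products $m_gm_h$ given by the summands of $s(a,b)$ are distinct, so the lexicographically greatest of them equals $m_am_b$. As such a product determines the join, the corresponding summand has $h=a\lor b$. This defines $a\odot b$.

For (A3) give the $j$th variable in our list the weight $-(2n+1)^{-j}$. Of two monomials of degree at most $2n$ the lexicographically greater one then has the smaller weight. Let $\omega_a$ be the weight of $m_a$. Then $\ell_T(\omega)=0$ for the terms $T=(a,b;a\odot b,a\lor b)$ and $\ell_T(\omega)>0$ for all other terms. By~\eqref{three}, the vector $w_a=N\omega_a+3^{|a|}$ satisfies (A3) for large $N$.

For $I^{fflv}$ we have already checked (A1), the binomials $X_aX_b-X_{a\odot b}X_{a\lor b}$ give (A2), and~\eqref{three} gives (A3).
\end{proof}

The next lemma contains everything else that we need to know about the straightening relations in $I$.

\begin{lemma}\label{relations}
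Let $\{a,b\}\subset\mJ$ be a diamond pair.
\begin{enumerate}[label=(\alph*)]
\item If it is not special, then $a\odot b=a\land b$.
\item If it is special, then
\[s(a,b)=\begin{cases}
X_aX_b-X_{a\land b}X_{a\lor b}+X_pX_q&\text{for }\gamma=\mu,\\
X_aX_b-X_pX_{a\lor b}-X_{a\land b}X_q&\text{for }\gamma=\nu.
\end{cases}\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ and $y$ be as in Proposition~\ref{squares}, with $y$ in a row of smaller index than $x$.

\emph{The case $\gamma=\mu$.} Adding a box $(r,t)$ to an order ideal replaces the entry $n+r-t+1$ of its column by $n+r-t$, where the entry $n+1$ is understood to be absent. Let $y$ replace $i+1$ by $i$ and let $x$ replace $j+1$ by $j$. Then $j-i\ge2$, with equality exactly when the pair is special. The columns of $a\land b$, $a$, $b$, $a\lor b$ consist of a common part $S$ and, respectively,
\[\{i+1,j+1\},\quad\{i+1,j\},\quad\{i,j+1\},\quad\{i,j\}.\]
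Apply (P2) to the entries $i,i+1,j,j+1$ written after $S$. Sorting the subscripts multiplies the three products by the same sign, and we obtain
\begin{equation}\label{murelation}
s(a,b)=X_aX_b-X_{a\land b}X_{a\lor b}+X_gX_h,
\end{equation}
where $\mu(g)=S\cup\{j,j+1\}$ and $\mu(h)=S\cup\{i,i+1\}$, so that $g<a\land b$ and $h>a\lor b$. This gives (a). If $j=i+2$, then the boxes $(r,t)$ and $(r+1,t+1)$ of Proposition~\ref{squares}(b) both replace $j$ by $i+1$. Hence $g=p$ and $h=q$.

\emph{The case $\gamma=\nu$.} For any $c\in\mJ$ we have
\[m_c=\prod_{(i,i)\in c}z_{i,i}\prod_{(i,j)\text{ maximal in }c}\frac{z_{i,j}}{z_{i,i}}.\]
When a box is added to $c$, it becomes maximal, the boxes it covers become non-maximal, and nothing else changes. If $x$ and $y$ cover no common box, then adding $x$ has the same effect on $a\land b$ as on $b$. So $m_a/m_{a\land b}=m_{a\lor b}/m_b$, which gives (a).

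Now let $x=(r+1,t)$ and $y=(r,t+1)$. The six elements of $[p,q]$ differ only in rows $r$ and $r+1$, so their columns can differ only in positions $r-1$, $r$, $r+1$. We have
\[\begin{array}{c|cccccc}
&p&a\land b&a&b&a\lor b&q\\ \hline
\la_r&t-1&t&t&t+1&t+1&t+1\\
\la_{r+1}&t-1&t-1&t&t-1&t&t+1\\ \hline
\nu_r&r&t&r&t+1&t+1&r\\
\nu_{r+1}&u&u&t&u&t&t+1
\end{array}\]
for some entry $u$, which is absent if $t=r+1$. If $r=1$ or $\la_{r-1}>t+1$, the six columns agree in all other positions, and the required relation is (P2) for the entries $r,t,t+1,u$.

Otherwise $\la_{r-1}=t+1$. Then $\nu_{r-1}$ equals $t+1$ for $p$, $a\land b$, $a$ and equals $r-1$ for $b$, $a\lor b$, $q$. Exchange the entries $r-1$ and $t+1$ in each of the last three columns. This changes the sign of all three monomials in the required relation and turns it into (P2) for the entries $r,t,r-1,u$.
\end{proof}

\begin{example}
Let $n=4$, $r=2$, $t=3$, which is the last case in the proof. The PBW columns of $p$, $a\land b$, $a$, $b$, $a\lor b$, $q$ are $42$, $43$, $423$, $14$, $143$, $124$, and
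\[X_{423}X_{14}-X_{42}X_{143}-X_{43}X_{124}=X_{234}X_{14}-X_{134}X_{24}+X_{124}X_{34}\in I.\]
\end{example}

\begin{proof}[Proof of Theorems~\ref{thmb} and~\ref{thmc}]
By Proposition~\ref{admissible} and Lemma~\ref{relations}, the inequalities in the theorems are those given by the following terms of $I$: both terms of every special diamond pair, and the term $(a,b;a\land b,a\lor b)$ of every non-special one. All of these terms are tight. By Lemma~\ref{intervals}(b) it suffices to show that no other term is essential.

Let $(a,b;g,h)$ be essential. By Lemma~\ref{chains} the pair $\{a,b\}$ is a diamond pair, and we may assume that it is not special. Choose a maximal chain $K$ through $g$ and $h$. By the same lemma it contains $a\land b$, one of $a,b$, and $a\lor b$. Suppose that $a\land b\notin\{g,h\}$. The least element of $\mJ$ is covered by only one element, so $a\land b$ has a predecessor $d$ in $K$. Of the two elements of $K$ strictly between $d$ and $a\lor b$ neither is $g$ or $h$. Proposition~\ref{squares} lets us replace them by $c,a$ or by $c,b$ with $c\neq a\land b$. The result is a maximal chain through $g$ and $h$ which misses $a\land b$, contrary to Lemma~\ref{chains}. Hence $a\land b\in\{g,h\}$. Since $\mJ$ is self-dual, we also have $a\lor b\in\{g,h\}$, as required.

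It remains to consider $I^{fflv}$. By Lemma~\ref{chains} its essential terms are among the $(a,b;a\odot b,a\lor b)$ with $\{a,b\}$ a diamond pair. By Lemma~\ref{relations} these give inequalities (i) and (ii) of Theorem~\ref{thmc}. They are tight, so all of them are essential by Lemma~\ref{intervals}(b).
\end{proof}

\begin{remark}\label{compare}
Let us match our terminology with that of~\cite{M}. There a diamond pair in $\mM$ is called special if the two elements in the last monomial of~\eqref{murelation} are adjacent to $a\land b$ and $a\lor b$ in the Hasse diagram. The number of boxes in $c\in\mJ$ is $\sum_{e\in\mu(c)}(n+1-e)$, so
\[|a\land b|-|g|=|h|-|a\lor b|=j-i-1,\]
and this condition means that $j-i=2$. Thus it agrees with ours, and the elements $p_1(a,b)$, $q_1(a,b)$ of~\cite{M} are $p$, $q$. The special pairs in $\mN$ are defined in~\cite{M} as the images of those in $\mM$ under a lattice isomorphism, and our definition is invariant under isomorphisms. By Lemma~\ref{relations}(b), the elements denoted there by $a\odot b$, $g_1(a,b)$, $h_1(a,b)$ for a special pair in $\mN$ are $p$, $a\land b$, $q$.
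\end{remark}

We end with the Hodge algebra property of~\cite[Section 7]{M}, which now needs no further work.

\begin{cor}\label{asl}
Let $a,b\in\mN$ be incomparable. Every standard monomial $X_gX_h$ with $g\le h$ that occurs in $s(a,b)$ satisfies $g\le a\land b$ and $h\ge a\lor b$, with $h>a\lor b$ unless the monomial is $X_{a\odot b}X_{a\lor b}$. In particular, $R/I$ is an algebra with straightening laws on $\mN$.
\end{cor}
\begin{proof}
We have shown that all essential terms of $I$ are tight. Apply Lemma~\ref{intervals}(a) and Proposition~\ref{admissible}.
\end{proof}

\begin{thebibliography}{FFFM}

\bibitem[AC]{AC} K. Altmann, J. A. Christophersen, \emph{Cotangent cohomology of Stanley--Reisner rings}, Manuscripta Math. 115 (2004), 361--378.

\bibitem[FFFM]{FFFM} X. Fang, E. Feigin, G. Fourier, I. Makhlin, \emph{Weighted PBW degenerations and tropical flag varieties}, Commun. Contemp. Math. 21 (2019), arXiv:1711.00751.

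\bibitem[Fe]{Fe} E. Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties}, Selecta Math. 18 (2012), 513--537.

\bibitem[FM]{FM} E. Feigin, I. Makhlin, \emph{Relative poset polytopes and semitoric degenerations}, arXiv:2112.05894.

\bibitem[FMP]{FMP} E. Feigin, I. Makhlin, A. Popkovich, \emph{Beyond the Sottile--Sturmfels degeneration of a semi-infinite Grassmannian}, arXiv:2110.07397.

\bibitem[Fu]{Fu} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[H]{H} T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987), 93--109.

\bibitem[INT]{INT} N. Ilten, A. N\'ajera Ch\'avez, H. Treffinger, \emph{Deformation theory for finite cluster complexes}, arXiv:2111.02566.

\bibitem[M1]{M} I. Makhlin, \emph{Gr\"obner fans of Hibi ideals, generalized Hibi ideals and flag varieties}, J. Combin. Theory Ser. A 185 (2022), arXiv:2003.02916.

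\bibitem[M2]{M2} I. Makhlin, \emph{Chain-order polytopes: toric degenerations, Young tableaux and monomial bases}, Algebr. Comb. 7 (2024), 1525--1550.

\bibitem[MS]{MS} E. Miller, B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem[MR]{MR} T. Mora, L. Robbiano, \emph{The Gr\"obner fan of an ideal}, J. Symbolic Comput. 6 (1988), 183--208.

\end{thebibliography}

\end{document}
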